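# Sublogarithmic harmonic functions on wreath products: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Duminil-Copin, Kozma and Yadin proved that if a group $L$ has no non-constant sublogarithmic harmonic function and $G$ is recurrent, then $L\wr G$ has none either. We give a short proof that runs the walk only for bounded times, so that every expectation is a finite sum. The proof also describes all sublogarithmic harmonic functions on $L\wr G$ for arbitrary finitely generated $L$, and it needs the growth bound only along a sequence of radii.

## 1. The theorem

Let $L$ and $G$ be groups carrying symmetric probability measures $\mu$ and $\nu$ whose supports are finite generating sets. Let $\Omega$ be the set of *lamp configurations*, that is, maps $\omega:G\to L$ equal to $1_L$ at all but finitely many sites. Write $\omega^{v,\ell}$ for the configuration obtained from $\omega$ by replacing $\omega(v)$ with $\omega(v)\ell$.

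The wreath product $L\wr G$ has underlying set $\Omega\times G$. The edges of its Cayley graph are

- the *moves* $(\omega,g)\to(\omega,gu)$, for $u\in\operatorname{supp}\nu$;
- the *switches* $(\omega,g)\to(\omega^{g,s},g)$, for $s\in\operatorname{supp}\mu$.

A function $h:L\wr G\to\mathbb R$ is *harmonic* (for the "move or switch" measure) if
$$
h(\omega,g)=\tfrac12\sum_u\nu(u)\,h(\omega,gu)+\tfrac12\sum_s\mu(s)\,h(\omega^{g,s},g)
$$
for all $(\omega,g)$. On any of these groups, $|x|$ denotes word length and $M_f(n)=\max_{|x|\le n}|f(x)|$. A function $f$ is *sublogarithmic* if $M_f(n)=o(\log n)$.

**Theorem 1** (Benjamini, Duminil-Copin, Kozma and Yadin [2, Theorem 2]). *Suppose that the $\nu$-random walk on $G$ is recurrent and that every sublogarithmic $\mu$-harmonic function on $L$ is constant. Then every sublogarithmic harmonic function on $L\wr G$ is constant.*

By induction, this applies to the iterated products $(\cdots((\mathbb Z/2)\wr\mathbb Z^2)\wr\cdots)\wr\mathbb Z^2$. The logarithm is sharp already for $(\mathbb Z/2)\wr\mathbb Z^2$ [2, §2.3].

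We prove the following statement, which assumes nothing about harmonic functions on $L$.

**Theorem 2.** *Suppose that the $\nu$-random walk on $G$ is recurrent. Let $h$ be harmonic on $L\wr G$, with*
$$\liminf_{n\to\infty} M_h(n)/\log n=0.$$
*Then $h(\omega,g)=H(\omega)$ for some function $H$ on $\Omega$. Moreover, $\ell\mapsto H(\omega^{v,\ell})$ is $\mu$-harmonic on $L$ for every $\omega$ and $v$.*

*Proof of Theorem 1 from Theorem 2.* Let $h$ be harmonic and sublogarithmic. The $\mu$-harmonic function $\ell\mapsto H(\omega^{v,\ell})=h(\omega^{v,\ell},v)$ is bounded in absolute value by $M_h(|(\omega,v)|+|\ell|)$. It is therefore sublogarithmic, hence constant. So changing one lamp does not change $H$. Any two configurations differ at finitely many sites, so $H$ is constant. ∎

The same deduction proves Theorem 1 with "sublogarithmic" replaced by "$\liminf M_f(n)/\log n=0$" in both the hypothesis and the conclusion.

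## 2. Earlier work and what is new

For finite $L$, Theorem 1 has a short coupling proof, sketched in [2]. Amir and Kozma [1] adapted that coupling, with an independent random time horizon, to permutational wreath products with lamps in $\mathbb Z/2$. Gournay [6] recently gave elementary arguments for *bounded* harmonic functions on many extensions, including lamplighters over $\mathbb Z$ and $\mathbb Z^2$ with abelian lamps.

For general $L$, the only earlier proof I know is the original one, which takes about eleven journal pages [2, §2]. It stops the walk at its $k$th return to a site. The value of $h$ at that time is not known to be integrable, so its expectation is replaced by a limit $f_k$ of truncated expectations. Most of the work goes into showing that $f_k$ exists and grows polynomially in $k$. This involves moving the highest excursion to the end of the path, decomposing according to the height of the second-highest excursion, and using potential-kernel and exit-time estimates.

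I keep one idea from [2]: show that a *power* of the lamp Laplacian annihilates $h$ by taking differences of binomial weights, and then lower the power. The new point is to apply the third power at a *fixed time* $t$. Paths that use the lamp $k$ times then carry a weight $O(k^{-3/2})$, which is summable. Averaged over $t<n$, each value of $k$ has probability $O(1/\log n)$, uniformly in $k$. This removes the functions $f_k$ and all the estimates needed to construct them.

No lemma of [2] is used. Beyond textbook facts, the only input is the following classical theorem about the base group, which [2] also uses.

**Varopoulos's theorem** (see [8, Theorem 3.24]). *If the $\nu$-random walk on $G$ is recurrent, then $G$ has a finite-index subgroup isomorphic to $\mathbb Z^d$ with $d\in\{0,1,2\}$.*

We need only one standard consequence. If $p_t$ is the $t$-step return probability of the walk on $G$ with step law $\frac23\delta_{1_G}+\frac13\nu$, then
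$$
p_t\ge \frac{c}{t+1}\qquad(t\ge0). \tag{1}
$$
This is a special case of the estimates in [7]. A direct derivation is included in §4.1. Throughout, $c$ and $C$ are positive constants that depend only on $(G,\nu)$.

## 3. Proof of Theorem 2

Write $M=M_h$. The growth assumption gives
$$
\liminf_{n\to\infty}\frac{M(n+b)}{\log n}=0\qquad\text{for every fixed integer } b\ge0. \tag{2}
$$

Regard $h_g=h(\cdot,g)$ as a function on $\Omega$. For $v\in G$, define operators on such functions by
$$
Q_vF(\omega)=\sum_s\mu(s)F(\omega^{v,s}),\qquad A_v=\frac{I+Q_v}{2},\qquad D_v=A_v-I .
$$
These operators all commute, because different sites correspond to different coordinates of $\omega$. Harmonicity says that $2h_g=\sum_u\nu(u)h_{gu}+Q_gh_g$. Adding $h_g$ to both sides and dividing by $3$ gives
$$
h_g=\tfrac13\sum_u\nu(u)\,h_{gu}+\tfrac23\,A_gh_g. \tag{3}
$$

Fix $v\in G$ and start a walk $(Z_t)$ on $G$ at $Z_0=v$. At each step, independently, it moves by $u$ with probability $\nu(u)/3$. With the remaining probability $2/3$ it stays put and *touches* its current site. Let $K_t(w)$ be the number of touches of the site $w$ in the first $t$ steps.

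We need two elementary estimates.

**Lemma 3.** *Let $T\ge1$ be the time of the first touch of $v$. For all $n\ge2$ and $k\ge0$,*
$$
\mathbb P(T>n)\le\frac{C}{\log n}
\qquad\text{and}\qquad
\frac1n\sum_{t=0}^{n-1}\mathbb P\big(K_t(v)=k\big)\le\frac{C}{\log n}.
$$

*Proof.* After each touch of $v$, the walk starts afresh from $v$. For $0\le t<n$, consider the event that step $t+1$ touches $v$ and the next $n$ steps do not. It has probability $\frac23p_t\,\mathbb P(T>n)$. These $n$ events are disjoint, so
$$\tfrac23\,\mathbb P(T>n)\sum_{t<n}p_t\le1.$$
Now (1) gives the first bound.

The process $K_t(v)$ stays at the value $k$ for a time distributed as $T$. Hence
$$
\sum_{t<n}\mathbb P\big(K_t(v)=k\big)\le\mathbb E\min(T,n)\le\lceil\sqrt n\rceil+n\,\mathbb P\big(T>\lceil\sqrt n\rceil\big)\le\frac{Cn}{\log n}.\qquad∎
$$

For a polynomial $R(z)$, let $\|R\|$ be the sum of the absolute values of its coefficients. Put $A=(1+z)/2$ and $D=(z-1)/2$. Substituting $z=Q_v$ turns these into $A_v$ and $D_v$.

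**Lemma 4.** *The numbers $a_k=\|D^3A^k\|$ satisfy $\sum_{k\ge0}a_k<\infty$.*

*Proof.* The coefficients $b_j=2^{-m}\binom mj$ of $A^m$ increase and then decrease. Therefore
$$
\|DA^m\|=\tfrac12\sum_{j\in\mathbb Z}|b_j-b_{j-1}|=\max_jb_j=O\big((m+1)^{-1/2}\big).
$$
The norm is submultiplicative and $\|A\|=1$. Taking $m=\lfloor k/3\rfloor$ gives $a_k\le\|DA^m\|^3=O\big((k+1)^{-3/2}\big)$. ∎

Both devices are classical. The last-visit argument in Lemma 3 goes back to [4]. For the estimate of $\|DA^m\|$, compare [5] and [6, §3].

### Step 1: $D_v^3h_v=0$

Let $\Pi_t=\prod_wA_w^{K_t(w)}$. Applying $\Pi_t$ to (3) with $g=Z_t$ shows that $\Pi_th_{Z_t}$ is the conditional expectation of $\Pi_{t+1}h_{Z_{t+1}}$ given the first $t$ steps. Hence $h_v=\mathbb E[\Pi_th_{Z_t}]$ for every $t$. This expectation is a finite sum, so we may apply $D_v^3$ term by term:
$$
D_v^3h_v=\mathbb E\Big[\,D_v^3A_v^{K_t(v)}\prod_{w\ne v}A_w^{K_t(w)}\;h_{Z_t}\Big].
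$$

Evaluate this at $\omega$, and put $x=(\omega,v)$. The operators $Q_v$ and $A_w$ are averages. So for each path, the expression in brackets is a linear combination of values $h(\omega',Z_t)$ whose coefficients have total absolute value at most $a_{K_t(v)}$.

Each such $\omega'$ arises from $\omega$ by at most $K_t(v)+3$ switches at $v$ and at most $K_t(w)$ switches at each other site $w$. Thus $(\omega',Z_t)$ is within distance $t+3$ of $x$: make up to three switches at $v$, then follow the path, making at most one switch at each touch. Consequently
$$
|D_v^3h_v(\omega)|\le M(|x|+t+3)\sum_{k\ge0}a_k\,\mathbb P\big(K_t(v)=k\big).
$$
Average this over $0\le t<n$. Lemmas 3 and 4 give
$$
|D_v^3h_v(\omega)|\le C\,\frac{M(|x|+n+2)}{\log n}.
$$
By (2), the left side is zero. This holds for every $\omega$.

### Step 2: $D_vh_v=0$

By Step 1 and the binomial theorem,
$$
A_v^nh_v(\omega)=(I+D_v)^nh_v(\omega)=h_v(\omega)+n\,D_vh_v(\omega)+\binom n2D_v^2h_v(\omega).
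$$
The right side is a polynomial in $n$. The left side has absolute value at most $M(|x|+n)$, which by (2) is $o(\log n)$ along a subsequence. So the polynomial is constant, and $D_vh_v(\omega)=0$.

Since $v$ and $\omega$ were arbitrary,
$$
Q_gh_g=A_gh_g=h_g\qquad\text{for every } g\in G. \tag{4}
$$

### Step 3: $h$ does not depend on the position

Fix $x=(\omega,v)$ and put $f(g)=h(\omega,g)-h(\omega,v)$. By (3) and (4), $f$ is $\nu$-harmonic, so $f(Z_t)$ is a martingale. Also $f(Z_T)=f(v)=0$.

Let $u\in\operatorname{supp}\nu$, and let $E_u$ be the event that the first step is the move by $u$. Optional stopping between the bounded times $1$ and $\min(T,n)$ gives
$$
\tfrac13\nu(u)\,|f(vu)|=\Big|\mathbb E\big[f(Z_{\min(T,n)})\,\mathbf 1_{E_u}\big]\Big|\le2M(|x|+n)\,\mathbb P(T>n).
$$
By Lemma 3 and (2), $f(vu)=0$. Thus $h(\omega,vu)=h(\omega,v)$ for every $v$ and every generator $u$.

It follows that $h(\omega,g)=H(\omega)$ for some $H$. Now (4) reads $Q_vH=H$ for every $v$, which says that $H$ is $\mu$-harmonic in each lamp. This proves Theorem 2, and with it Theorem 1. ∎

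## 4. Complements

### 4.1. The standard bound (1)

We derive (1) from Varopoulos's theorem by the usual test-function method (compare [3]).

Let $V(r)$ be the size of the ball of radius $r\ge1$ in $G$. Then $V(r)\asymp r^d$ with $d\le2$. In particular $V(2r)\le\kappa V(r)$ for some constant $\kappa$.

The transition operator $P$ of $(Z_t)$ is self-adjoint on $\ell^2(G)$, with spectrum in $[0,1]$. So $P^t$ is positive semidefinite with all diagonal entries equal to $p_t$, and hence all its entries are at most $p_t$. The function $\phi(g)=\max(2r-|g|,0)$ satisfies
$$
\|\phi\|_1\le2rV(2r),\qquad\|\phi\|_2^2\ge r^2V(r),
$$
$$
\langle\phi,(I-P)\phi\rangle=\tfrac12\sum_{g,g'}P(g,g')\big(\phi(g)-\phi(g')\big)^2\le V(2r).
$$
Since $\lambda^t\ge1-t(1-\lambda)$ on $[0,1]$, we get
$$
p_t\,\big(2r\kappa V(r)\big)^2\ge\langle\phi,P^t\phi\rangle\ge\|\phi\|_2^2-t\,\langle\phi,(I-P)\phi\rangle\ge(r^2-\kappa t)\,V(r).
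$$
Taking $r=\lceil\sqrt{2\kappa(t+1)}\,\rceil$ yields $p_t\ge1/(8\kappa^2V(r))\ge c/(t+1)$. ∎

### 4.2. The group $(\mathbb Z/2)\wr\mathbb Z$

The paper [2] opens with an easier result, its Theorem 1: *every harmonic function $h$ on $(\mathbb Z/2)\wr\mathbb Z$ with $M_h(n)=o(n)$ is constant.* It is not needed above. For completeness we give the coupling argument of [2] in a deterministic form.

Here $Q_g$ flips the lamp at $g$. We allow any switching probability $\theta\in(0,1)$, so harmonicity reads
$$
h_g=\theta\,Q_gh_g+\tfrac{1-\theta}2\,(h_{g-1}+h_{g+1}).
$$
The functions $\varphi_g=h_g-Q_0h_g$ satisfy the same equation, and $Q_0\varphi_0=-\varphi_0$. Fix $r\ge1$, and let $m(g)$ be the maximum of $|\varphi_g(\omega)|$ over configurations $\omega$ supported in $[-r,r]$.

The equation shows that $m$ is convex on $\{-r,\dots,r\}$. At $g=0$ it gives
$$m(1)+m(-1)\ge2\,\frac{1+\theta}{1-\theta}\,m(0)\ge(2+4\theta)\,m(0).$$
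By convexity, $m(r)+m(-r)\ge4\theta r\,m(0)$. On the other hand, $m(\pm r)\le2M_h(5r+1)=o(r)$. Letting $r\to\infty$ gives $\varphi_0=0$.

By translation, $Q_gh_g=h_g$ for all $g$. So $g\mapsto h(\omega,g)$ is affine and sublinear, hence constant. Thus $h$ is a function of $\omega$ alone that is invariant under every flip, and it is constant. ∎

## References

1. G. Amir and G. Kozma, *Groups with minimal harmonic functions as small as you like* (with an appendix by N. Matte Bon), Groups Geom. Dyn. 18 (2024), 1–24.
2. I. Benjamini, H. Duminil-Copin, G. Kozma and A. Yadin, *Minimal growth harmonic functions on lamplighter groups*, New York J. Math. 23 (2017), 833–858; arXiv:1607.00753.
3. T. Coulhon and A. Grigor'yan, *On-diagonal lower bounds for heat kernels and Markov chains*, Duke Math. J. 89 (1997), 133–199.
4. A. Dvoretzky and P. Erdős, *Some problems on random walk in space*, Proc. Second Berkeley Symposium on Mathematical Statistics and Probability (1951), 353–367.
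5. S. R. Foguel and B. Weiss, *On convex power series of a conservative Markov operator*, Proc. Amer. Math. Soc. 38 (1973), 325–330.
6. A. Gournay, *Harmonic projections, recurrent extensions and stability of the Liouville property*, arXiv:2602.00187 (2026).
7. W. Hebisch and L. Saloff-Coste, *Gaussian estimates for Markov chains and random walks on groups*, Ann. Probab. 21 (1993), 673–709.
8. W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.
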